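\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title{On the values of the theta number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}[section]
\newtheorem{definition}[defi]{Definition}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{remark}[defi]{Remark}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We determine the set of Lov\'asz theta numbers of finite graphs: it
consists of $1$ and of all the real algebraic numbers $t\geq 2$. The
proof rests on a formula, in terms of Chebyshev polynomials, for the
theta number of certain subdivided products of graphs. We also show
that comparing a theta number with an integer is equivalent, under
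polynomial time reductions, to the feasibility problem for general
semidefinite programs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with at least one edge, and let
$t>1$. A {\em vector $t$-coloring} of $G$ assigns a unit vector $u(a)$
of a Euclidean space to every vertex $a$, in such a way that
\begin{equation}\label{coloring}
\ip{u(a)}{u(b)}\leq -\frac{1}{t-1}\qquad\text{for all } ab\in E.
\end{equation}
It is {\em strict} if equality holds on every edge. The least $t$ for
which a vector $t$-coloring exists is the {\em vector chromatic number}
$\chi_v(G)$. The least $t$ for which a strict one exists is
$\vartheta(\overline{G})$, Lov\'asz's {\em theta number} \cite{Lovasz} of
the complement of $G$ (see \cite[Theorem 8.2]{KMS}). Both are equal to
$1$ if $G$ has no edge, and
\begin{equation*}
\omega(G)\leq\chi_v(G)\leq\vartheta(\overline{G})\leq\chi(G).
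\end{equation*}

The theta number can be approximated to any number of digits in
polynomial time \cite{GLS}. Its exact value is less well understood.
Lov\'asz showed that Kneser graphs give every rational number $t\geq 2$,
and that for odd $k\geq 3$
\begin{equation}\label{cycle}
\vartheta(\overline{C_k})=1+\frac{1}{\cos(\pi/k)}.
\end{equation}
Bachoc, P\^echer and Thi\'ery \cite{BPT} found a closed formula for all
the circular complete graphs $K_{k/d}$; these values lie in cyclotomic
fields. Csonka and Simonyi \cite{CS} showed that the Mycielski
construction acts on theta numbers through a cubic equation. The degree
of the optimal value of a generic semidefinite program is known
\cite{NRS}, but the programs attached to graphs are far from generic.

For adjacency eigenvalues, the inverse problem was solved by Estes
\cite{Estes}: they are exactly the totally real algebraic integers. To
our knowledge, the same problem for the theta number has remained open.
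We solve it, and it turns out that there is no condition on the Galois
conjugates.

\begin{theorem}\label{Theorem values}
A real number is the theta number of a graph if and only if it is equal
to $1$ or is an algebraic number $t\geq 2$. Moreover, for every such
$t$ and every integer $g$, there is a graph $G$ with no odd cycle of
length at most $g$ such that $\vartheta(\overline{G})=\chi_v(G)=t$.
\end{theorem}

In particular, every real algebraic number $t\geq 2$ is the theta number
of a graph with stability number $2$.

Our method shares some ingredients with that of \cite{BPT}. There, the graph is
given. Fourier analysis reduces its theta number to an identity between
Chebyshev polynomials, the main task is to show that the coefficients of
this identity are non negative, and the resulting number is then studied
through its Galois conjugates. Here, the number is given. We use its
conjugates to produce a Chebyshev identity with positive coefficients,
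and we build a graph from that identity. Recall that the Chebyshev
polynomials are defined by $T_\ell(\cos\phi)=\cos(\ell\phi)$. In Section
\ref{formula}, we prove:

\begin{theorem}\label{Theorem formula}
Let $y_1,\dots,y_J>2$ be rational numbers and let $\ell_1,\dots,\ell_J$ be
positive integers with an odd sum. Assume that $0<\phi<\pi/2$, that
$\ell_j\phi\leq\pi$ for all $j$, and that
\begin{equation}\label{identity}
\sum_{j=1}^J y_j\big(1-T_{\ell_j}(\cos\phi)\big)=2.
\end{equation}
Then there is an explicit graph $G$ such that
$\vartheta(\overline{G})=\chi_v(G)=1+1/\cos\phi$.
\end{theorem}

The Fourier argument in its proof extends that of Enflo's inequality on
the diagonals of a cube in Hilbert space \cite{Enflo}. Vector colorings
of graphs built on cubes are studied in \cite{Samal}, and Chebyshev
polynomials are used to bound the theta number in terms of the odd girth
in \cite{JY}.

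It is also shown in \cite{BPT} that distinct theta numbers of circular
complete graphs are separated by a quantity with polynomially many
digits. So they can be compared exactly in polynomial time. One may ask
whether this is possible for all graphs. The {\em semidefinite
feasibility problem} asks, given symmetric integer matrices $A_i$ and
integers $b_i$, whether there is a matrix $Z\succeq 0$ with
$\ip{A_i}{Z}=b_i$ for all $i$. It is not known to belong to NP
\cite{Ramana}, and it is at least as hard as comparing two numbers given
by arithmetic circuits \cite{TV}.

\begin{theorem}\label{Theorem comparing}
The problem of deciding, given a graph $G$ and an integer $m$, whether
$\vartheta(G)\geq m$, is equivalent to the semidefinite feasibility
problem under polynomial time many-one reductions.
\end{theorem}

Hence a separation theorem like that of \cite{BPT}, if it held for all
graphs, would put the semidefinite feasibility problem in P.

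The plan of the paper is as follows. Section \ref{preliminaries}
collects three facts on vector colorings. Section \ref{formula} proves a
more general form of Theorem \ref{Theorem formula}. Theorem
\ref{Theorem values} is proved in Section \ref{realizing} and Theorem
\ref{Theorem comparing} in Section \ref{comparing}.

\section{Preliminaries}\label{preliminaries}

We say that a graph $G$ {\em realizes} $t$ if
$\chi_v(G)=\vartheta(\overline{G})=t$, and that $t$ is {\em realizable}
if such a graph exists. The one vertex graph realizes $1$. For $t\geq 2$
we put $x=1/(t-1)$. Then $G$ realizes $t$ if and only if it has a strict
vector $t$-coloring, and no assignment of unit vectors makes all the
inner products on the edges smaller than $-x$.

The three lemmas of this section are essentially known (see
\cite{Lovasz}, \cite{KMS}, \cite{Knuth}). We prove them in the form that
we need. A {\em correlation matrix} is a positive semidefinite matrix
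with unit diagonal.

\begin{lemma}\label{Lemma dual}
If $G$ realizes $t\geq 2$, there is a symmetric probability distribution
$\Pi$ on the ordered pairs $(a,b)$ of adjacent vertices, with marginal
$\mu$, such that every vector valued function $f$ on the vertices
satisfies
\begin{equation}\label{dual}
\E_\Pi\ip{f(a)}{f(b)}\geq -x\,\E_\mu\|f(a)\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For every correlation matrix $X$, there is an edge $ab$ with
$X_{ab}\geq -x$. By the minimax theorem, there is a symmetric
distribution $\Pi$ on the edges, viewed as a matrix, such that
$\ip{\Pi}{X}\geq -x$ for all $X$. Equality holds for the Gram matrix
$X^*$ of a strict vector $t$-coloring. The identity matrix is strictly
feasible, so semidefinite duality gives a diagonal matrix $\Lambda$ of
trace $x$ with $\Pi+\Lambda\succeq 0$. Since
$\ip{\Pi+\Lambda}{X^*}=0$, we have $(\Pi+\Lambda)X^*=0$. The diagonal
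entries of this equation read $\Lambda_{aa}=x\mu(a)$. So
$\Pi+\Lambda\succeq 0$ is \eqref{dual}.
\end{proof}

\begin{lemma}\label{Lemma Kneser}
Every rational number $t\geq 2$ is realizable.
\end{lemma}

\begin{proof}
Write $t=n/b$, so that $x=b/(n-b)$. The vertices of the Kneser graph are
the $b$-subsets of an $n$-set, and disjoint subsets are adjacent. The
vectors $\mathbf 1_A-\frac bn\mathbf 1$, once normalized, form a strict
vector $t$-coloring. This graph is regular of degree $\binom{n-b}{b}$ and
its least eigenvalue is $-\binom{n-b-1}{b-1}=-x\binom{n-b}{b}$
\cite{Lovasz}. So the average inner product on the edges is always at
least $-x$.
\end{proof}

\begin{lemma}\label{Lemma join}
If $t_1$ and $t_2$ are realizable, then so is $t=t_1+t_2$.
\end{lemma}

\begin{proof}
Let $G_i$ realize $t_i$, with $G_i$ a single vertex if $t_i=1$. Let $G$
be obtained by joining every vertex of $G_1$ to every vertex of $G_2$.
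Put
\begin{equation*}
\beta_i^2=\frac{1-(t_i-1)x}{t_i}=\frac{t-t_i}{t_i(t-1)},\qquad
\beta_i>0,
\end{equation*}
so that $\beta_i\leq 1$ and $\beta_1\beta_2=x$. Let $u_i$ be a strict
vector $t_i$-coloring of $G_i$ (any unit vector if $t_i=1$), in mutually
orthogonal spaces, and let $e$ be a unit vector orthogonal to both. The
vectors $\sqrt{1-\beta_i^2}\,u_i(a)+(-1)^i\beta_ie$ form a strict vector
$t$-coloring of $G$.

Now let $u$ be an assignment of unit vectors whose inner products on the
edges of $G$ are smaller than $-x$. If $t_i\geq 2$, let $m_i$ be the mean
of $u$ for the distribution $\mu$ that Lemma \ref{Lemma dual} attaches to
$G_i$. Applying \eqref{dual} to $u-m_i$ gives
\begin{equation*}
-x-\|m_i\|^2\geq-\frac{1-\|m_i\|^2}{t_i-1},
\end{equation*}
that is, $\|m_i\|\leq\beta_i$. If $t_i=1$, the same holds with $m_i$ the
vector of the single vertex. So $\ip{m_1}{m_2}\geq-x$. But
$\ip{m_1}{m_2}$ is an average of inner products on edges of $G$, a
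contradiction.
\end{proof}

\section{A formula for the theta number of subdivided products}\label{formula}

We attach a graph to a list of graphs $H_j$ and of lengths $\ell_j$. Its
vertices carry one vertex of each $H_j$ and one sign for each $j$, and a
move in the $j$-th coordinate is made along a path of length $\ell_j$.
The identity \eqref{identity} is exactly what is needed to glue strict
vector colorings of the $H_j$ into one of the new graph. Fourier analysis
on the group of signs then shows that this coloring is optimal.

\subsection{Factors and their indices}

If a graph realizes $t>2$, we define its {\em index} to be
\begin{equation}\label{index}
y=\frac{2}{1-x}=2+\frac{2}{t-2}.
\end{equation}
The map $t\mapsto y$ is a decreasing involution of the interval
$(2,\infty)$. A {\em factor} is either such a graph, or the graph with
one vertex and one loop, to which we give the index $1$. A factor $H$ of
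index $y$ has the following two properties.
\begin{enumerate}
\item[(F1)] There are unit vectors $u(a)$ with $\ip{u(a)}{u(b)}=2/y-1$ on
every edge.
\item[(F2)] There is a symmetric distribution $\Pi$ on the edges, with
marginal $\mu$, such that for all $f$,
\begin{equation*}
\E_\Pi\|f(a)+f(b)\|^2\geq\frac4y\,\E_\mu\|f(a)\|^2.
\end{equation*}
\end{enumerate}
Both are clear for the loop. For the other factors, they follow from the
definition and from Lemma \ref{Lemma dual}.

\subsection{The construction}

\begin{definition}\label{Def product}
Let $H_1,\dots,H_J$ be factors and let $\ell_1,\dots,\ell_J$ be positive
integers. Put
\begin{equation*}
W=V(H_1)\times\dots\times V(H_J)\times\{\pm1\}^J.
\end{equation*}
Two elements $w=(a,\varepsilon)$ and $w'=(a',\varepsilon')$ of $W$ form a
{\em $j$-link} if $a_ja_j'$ is an edge of $H_j$, if
$\varepsilon'_j=-(-1)^{\ell_j}\varepsilon_j$, and if
\begin{equation*}
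a'_i=a_i,\qquad \varepsilon'_i=(-1)^{\ell_j}\varepsilon_i\qquad
\text{for all } i\neq j.
\end{equation*}
The {\em subdivided product} is obtained from $W$ by adding, for every
$j$ and every $j$-link $\{w,w'\}$, a path with $\ell_j$ edges from $w$ to
$w'$, whose inner vertices are new.
\end{definition}

By Lemma \ref{Lemma Kneser}, every rational $y>2$ is the index of a
factor. So Theorem \ref{Theorem formula} is a special case of:

\begin{proposition}\label{Proposition product}
Let $H_1,\dots,H_J$ be factors with indices $y_1,\dots,y_J$, and let
$\ell_1+\dots+\ell_J$ be odd. Assume that $0<\phi<\pi/2$, that
$\ell_j\phi\leq\pi$ for all $j$, and that \eqref{identity} holds. Then
the subdivided product $G$ realizes $1+1/\cos\phi$.
\end{proposition}

\subsection{A strict vector coloring}

Put $p_j=y_j\sin^2(\ell_j\phi/2)$. Then \eqref{identity} says that
$p_1+\dots+p_J=1$. Let $u_j$ be the vectors given by (F1) for $H_j$, and
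define unit vectors on $W$ by
\begin{equation*}
F(a,\varepsilon)=\bigoplus_{j=1}^J\sqrt{p_j}\;\varepsilon_j\,u_j(a_j).
\end{equation*}
For a $j$-link $\{w,w'\}$ we have
\begin{equation*}
\ip{F(w)}{(-1)^{\ell_j}F(w')}=1-p_j-p_j\Big(\frac{2}{y_j}-1\Big)
=1-\frac{2p_j}{y_j}=\cos(\ell_j\phi).
\end{equation*}
So, adding a dimension if necessary, there is a great circle arc of
length $\ell_j\phi$ from $F(w)$ to $(-1)^{\ell_j}F(w')$. Divide it into
equal parts by points $q_0,\dots,q_{\ell_j}$, and give the vector
$(-1)^iq_i$ to the $i$-th vertex of the path from $w$ to $w'$. This
agrees with $F$ at both ends. The inner product on every edge of $G$ is
now $-\cos\phi$. In particular $G$ has no loop.

\subsection{The end of the proof of Proposition \ref{Proposition product}}

Suppose that $F$ is an assignment of unit vectors whose inner products on
the edges of $G$ are at most $-\cos\phi'$, where $0\leq\phi'<\phi$. By
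the triangle inequality on the sphere, every $j$-link satisfies
\begin{equation}\label{link}
\|F(w)-(-1)^{\ell_j}F(w')\|^2\leq 4\sin^2(\ell_j\phi'/2).
\end{equation}
Let $\Pi_j,\mu_j$ be given by (F2). We choose a random $j$-link as
follows: $\varepsilon$ is uniform, $(a_j,a_j')$ has law $\Pi_j$, and
$a_i$ has law $\mu_i$ for $i\neq j$, all independently. Let $D_j$ be the
expectation of the left hand side of \eqref{link}. On $W$ we expand
\begin{equation*}
F(a,\varepsilon)=\sum_{S\subset\{1,\dots,J\}}F_S(a)\prod_{i\in S}\varepsilon_i.
\end{equation*}
Parseval's identity gives $\sum_S\E\|F_S(a)\|^2=1$ and
\begin{equation*}
D_j=\sum_S\E\|F_S(a)-\eta_{j,S}F_S(a')\|^2,\qquad
\eta_{j,S}=(-1)^{\ell_j(|S|+1)+|S\cap\{j\}|}.
\end{equation*}
Because $\ell_1+\dots+\ell_J$ is odd, we have
$\prod_j\eta_{j,S}=(-1)^{(|S|+1)+|S|}=-1$. So for every $S$ there is a
$j$ with $\eta_{j,S}=-1$. By (F2), applied with the $a_i$, $i\neq j$,
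fixed, the corresponding term of $y_jD_j$ is at least
$4\,\E\|F_S(a)\|^2$. Hence $\sum_jy_jD_j\geq 4$. On the other hand, by
\eqref{link},
\begin{equation*}
\sum_jy_jD_j\leq4\sum_jy_j\sin^2(\ell_j\phi'/2)
<4\sum_jy_j\sin^2(\ell_j\phi/2)=4.
\end{equation*}
This contradiction proves Proposition \ref{Proposition product}. \qed

\subsection{Special cases}

We say that $y$ {\em is an index} if it is the index of a factor. Taking
$J=3$ and $\ell_1=\ell_2=\ell_3=1$ in Proposition
\ref{Proposition product}, we get a second addition law, besides that of
Lemma \ref{Lemma join}:

\begin{lemma}\label{Lemma three}
A sum of three indices is an index.
\end{lemma}

\begin{remark}
With one loop and $\ell_1=k$, the subdivided product consists of two
copies of $C_k$, and we recover \eqref{cycle}.

With three loops and the lengths $1,1,3$, it consists of two copies of
the graph on $8$ vertices obtained from $K_4$ by replacing two disjoint
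edges with paths of length $3$. Equation \eqref{identity} becomes
$4x^3-x-1=0$. So this graph realizes the real root $2.3145\ldots$ of
$t^3-2t^2+t-4$, whose two other conjugates are not real.
\end{remark}

\section{Realizing the algebraic numbers}\label{realizing}

In this section we prove Theorem \ref{Theorem values}. One direction is
easy. A theta number is defined by a first order formula over $\R$ with
rational coefficients, so it is algebraic by the Tarski--Seidenberg
theorem. It equals $1$ for complete graphs and is at least $2$ otherwise.

For the converse, we first solve \eqref{identity} when $\cos\phi$ is
close to $1$ and its conjugates are in a favourable position. The two
addition laws then remove these restrictions.

Let $K\subset\R$ be a number field other than $\Q$. Besides the
inclusion, let it have $r$ real embeddings and $s$ pairs of complex
embeddings. They define a map $a\mapsto a'$ from $K$ to the algebra
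$\mathcal E=\R^r\times\C^s$. The map $a\mapsto(a,a')$ identifies
$K\otimes\R$ with $\R\times\mathcal E$. In particular, {\em $K$ is dense
in $\R\times\mathcal E$}. The {\em entries} of $\xi\in\mathcal E$ are its
$r+s$ coordinates and the conjugates of its $s$ complex coordinates. We
call $\xi$ {\em generic} if its $r+2s$ entries are distinct. In that
case, its complex coordinates are not real.

\subsection{Positive relations between Chebyshev polynomials}

\begin{lemma}\label{Lemma span}
Let $\xi\in\mathcal E$ be generic, with all its real coordinates smaller
than $-1$. Then, for $J$ large enough, every element of $\mathcal E$ is a
non negative combination of the $1-T_j(\xi)$, $1\leq j\leq J$.
\end{lemma}

\begin{proof}
It is enough to show that the convex cone generated by all the
$1-T_j(\xi)$ is $\mathcal E$, since finitely many of them then generate a
basis and its opposite. If not, there is a non zero linear form $\Lambda$
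such that $\lambda_j:=\Lambda(1-T_j(\xi))\geq0$ for all $j$. This form is
a combination of the entries, with complex coefficients $\gamma_i$ that
are not all zero.

No entry $\xi_i$ of $\xi$ lies in $[-1,\infty)$. So we can write
$\xi_i=(\omega_i+\omega_i^{-1})/2$, where $|\omega_i|>1$, the $\omega_i$
are distinct, and none of them is a positive real number. Since
$T_j(\xi_i)=(\omega_i^j+\omega_i^{-j})/2$,
\begin{equation*}
\sum_{j\geq0}\lambda_jz^j=\sum_i\gamma_i\Big(\frac{1}{1-z}
-\frac{1/2}{1-\omega_iz}-\frac{1/2}{1-z/\omega_i}\Big).
\end{equation*}
The poles of this function in the open unit disc are the $1/\omega_i$
with $\gamma_i\neq0$. So the radius of convergence $\rho$ is smaller than
$1$, and the point $z=\rho$ is not a pole. This contradicts Pringsheim's
theorem \cite[Theorem IV.6]{FS}, according to which a power series with
non negative coefficients is singular at its radius of convergence.
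\end{proof}

\begin{lemma}\label{Lemma seed}
Let $\xi$ be as in Lemma \ref{Lemma span}. There are a neighborhood $U$
of $\xi$ and $\delta>0$ such that $1+1/x$ is realizable for every
$x\in K$ with $1-\delta<x<1$ and $x'\in U$.
\end{lemma}

\begin{proof}
Take $J$ as in Lemma \ref{Lemma span}, with $J\equiv1\bmod 4$, so that
$1+2+\dots+J$ is odd. For $\zeta\in\mathcal E$, define
\begin{equation*}
A_\zeta:\R^J\to\mathcal E,\qquad A_\zeta c=\sum_{j=1}^Jc_j(1-T_j(\zeta)).
\end{equation*}
The map $A_\xi$ is onto. Its kernel contains a vector $a$ with positive
coordinates, because $-A_\xi(1,\dots,1)$ is the image of a non negative
vector. For $\zeta$ near $\xi$, let $R_\zeta$ be a right inverse of
$A_\zeta$ depending continuously on $\zeta$, and put
\begin{equation*}
a(\zeta)=a-R_\zeta A_\zeta a,\qquad b(\zeta)=R_\zeta(2).
\end{equation*}
Then $A_\zeta a(\zeta)=0$ and $A_\zeta b(\zeta)=2$. Choose $U$ such that,
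on $U$, the vectors $a(\zeta)$ and $b(\zeta)$ are bounded and the
coordinates of $a(\zeta)$ are bounded below by a positive constant.

Let $x=\cos\phi\in K$ with $0<\phi<\pi/(2J)$ and $x'\in U$. The numbers
$1-T_j(x)$, $1\leq j\leq J$, are positive and tend to $0$ with $\phi$.
Put $c=b(x')+\lambda a(x')$, where
\begin{equation*}
\lambda=\frac{2-\sum_jb_j(x')(1-T_j(x))}{\sum_ja_j(x')(1-T_j(x))}.
\end{equation*}
As $\phi\to0$, $\lambda$ tends to $+\infty$, uniformly in $x'\in U$. So,
if $\delta$ is small enough, all the $c_j$ exceed $2$. By construction,
the equation
\begin{equation}\label{system}
\sum_{j=1}^Jc_j(1-T_j(x))=2
\end{equation}
holds in $\R$ and in $\mathcal E$, hence in $K\otimes\R$. Written in a
basis of $K$ over $\Q$, it is a linear system with rational coefficients
in the unknowns $c_j$. Its rational solutions are therefore dense among
its real solutions, and \eqref{system} has a solution in rational numbers
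$c_j>2$. We conclude by Theorem \ref{Theorem formula}, with $y_j=c_j$ and
$\ell_j=j$.
\end{proof}

\subsection{Moving the conjugates}

We call $z\in\mathcal E$ {\em good} if there are a neighborhood $U$ of
$z$ and a real number $Y$ such that every $y\in K$ with $y>Y$ and
$y'\in U$ is an index.

\begin{lemma}\label{Lemma good}
If all the real coordinates of $z\in\mathcal E$ are positive, then $z$ is
good.
\end{lemma}

\begin{proof}
Assume first that $z$ is generic and that its real coordinates lie in
$(0,1)$. Then $\xi=1-2/z$ satisfies the hypotheses of Lemma
\ref{Lemma span}. By \eqref{index} we have $x=1-2/y$, so Lemma
\ref{Lemma seed} says that $z$ is good.

Next, the sum of three good points $z_1,z_2,z_3$ is good. Indeed, let
$y\in K$ be large, with $y'$ close to $z_1+z_2+z_3$. By density, there
are $y_1,y_2\in K$ such that $(y_i,y_i')$ is as close as we wish to
$(y/3,z_i)$. Then $y_3=y-y_1-y_2$ is large and $y_3'$ is close to $z_3$.
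So $y_1,y_2,y_3$ are indices, and Lemma \ref{Lemma three} applies. By
induction, a sum of an odd number of good points is good.

In general, choose an odd $m\geq3$ such that the real coordinates of
$z/m$ lie in $(0,1)$. The generic points form a dense open set. So there
is a small $h\in\mathcal E$ such that $z/m+h$ and $z/m-(m-1)h$ are both
covered by the first case. The sum of $m-1$ copies of the former and of
one copy of the latter is $z$.
\end{proof}

\begin{lemma}\label{Lemma large}
Every real algebraic number $t>6$ is realizable.
\end{lemma}

\begin{proof}
By Lemma \ref{Lemma Kneser} we may assume that $t$ is irrational. We take
$K=\Q(t)$. Let $R$ be a large real number, and consider the elements
\begin{equation*}
\zeta_1=R,\qquad \zeta_2=t'-(t-4)-R
\end{equation*}
of $\mathcal E$. The coordinates of $\zeta_1$ exceed $2$, and those of
$\zeta_2$ have real parts smaller than $1$. So $2+2/(\zeta_i-2)$ is well
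defined and has positive real coordinates. By Lemma \ref{Lemma good} and
\eqref{index}, there are $\delta>0$ and neighborhoods $U_i$ of $\zeta_i$
such that every $v\in K$ with $2<v<2+\delta$ and $v'\in U_1\cup U_2$ is
realizable.

Choose a rational number $q>2$ slightly smaller than $t-4$. Then choose
$v_1\in K$ with $(v_1,v_1')$ very close to $((t-q)/2,\zeta_1)$, and put
$v_2=t-q-v_1$. Both $v_i$ lie in $(2,2+\delta)$, and $v_i'\in U_i$. So
$t=v_1+v_2+q$ is realizable by Lemmas \ref{Lemma Kneser} and
\ref{Lemma join}.
\end{proof}

\subsection{The end of the proof of Theorem \ref{Theorem values}}

We now alternate between the two addition laws. All the numbers below are
real and algebraic, and $q$ denotes a rational number greater than $2$.
Recall that $q$ is both realizable and an index, and that so is $1$.
\begin{enumerate}
\item[1.] By Lemma \ref{Lemma large}, every $y_1\in(2,5/2)$ is an index.
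Every $y>5$ can be written $y_1+q+1$, so it is an index. That is, every
$t_1\in(2,8/3)$ is realizable.
\item[2.] Every $t>4$ can be written $t_1+q$, so it is realizable. That
is, every $y_2\in(2,3)$ is an index.
\item[3.] Every $y\in(4,5)$ can be written $y_2+1+1$, so it is an index.
With step 1, every $y>4$ is an index. That is, every $t\in(2,3)$ is
realizable.
\item[4.] Adding $1$, every $t\in(3,4)$ is realizable. So are $2$, $3$
and $4$.
\end{enumerate}
Thus every real algebraic number $t\geq2$ is realized by some graph $G$.

It remains to remove the short odd cycles. By \cite{LPS}, for every prime
$p\equiv1\bmod4$ there is a $(p+1)$-regular graph $H$ of girth greater
than $g$ whose eigenvalues are all at least $-2\sqrt p$. Choose $p$ with
$2\sqrt p/(p+1)\leq x$. In the categorical product $G\times H$, two pairs
are adjacent if they are adjacent in both coordinates. This graph maps
homomorphically to $H$ and to $G$. So it has no odd cycle of length at
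most $g$, and it has a strict vector $t$-coloring.

Let $\Pi$ be given by Lemma \ref{Lemma dual} for $G$, and let $\Pi_H$ be
uniform on the edges of $H$. The transition operators of the two
corresponding reversible Markov chains have their spectra in $[-x,1]$,
and hence so does their tensor product. Therefore \eqref{dual} holds for
$\Pi\otimes\Pi_H$, and $G\times H$ realizes $t$. \qed

\section{Comparing a theta number with an integer}\label{comparing}

In this section we prove Theorem \ref{Theorem comparing}. The condition
$\vartheta(G)\geq m$ is the feasibility of a semidefinite program of
polynomial size, which gives one reduction. For the other one, we first
put a semidefinite program in a normal form. We then encode it by
constraints on Boolean variables, and pass to a variant of the conflict
graph of \cite{FGLSS}. Lemma \ref{Lemma graph} below says that its theta
number tests the basic semidefinite relaxation of these constraints, as
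in \cite{Raghavendra}.

\subsection{A normal form}

\begin{lemma}\label{Lemma normal}
The semidefinite feasibility problem reduces in polynomial time to the
following one. Given $n$ and a list of equations of the forms
\begin{equation}\label{forms}
X_e=0,\qquad X_e=1,\qquad X_e+X_f=X_g+X_h,
\end{equation}
where $e,f,g,h$ are off-diagonal positions, decide whether some
$n\times n$ correlation matrix $X$ satisfies them.
\end{lemma}

\begin{proof}
Porkolab and Khachiyan \cite{PK} proved that a feasible instance has a
solution of norm at most $2^{2^s}$, where $s$ is a fixed polynomial in
the length of the input. We use the standard device of repeated squaring.
The instance is feasible if and only if there are $Z$ and
$\tau_0,\dots,\tau_s$ such that $\tau_0=1/2$, $\ip{A_i}{Z}=b_i\tau_s$ for
all $i$, and each of the matrices
\begin{equation*}
Z,\qquad\begin{pmatrix}\tau_{j+1}&\tau_j\\ \tau_j&1\end{pmatrix}
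\quad(0\leq j<s)
\end{equation*}
lies between $0$ and $2I$. Indeed, these conditions imply $\tau_s>0$, so
that $Z/\tau_s$ is a solution. Conversely, take $\tau_j=2^{-2^j}$ and
multiply a solution of small norm by $\tau_s$.

A symmetric matrix $B$ lies between $0$ and $2I$ if and only if
\begin{equation*}
\begin{pmatrix}I&I-B\\ I-B&I\end{pmatrix}\succeq0.
\end{equation*}
We place these matrices on the diagonal of $X$. All the remaining
conditions are linear equations with integer coefficients in the
off-diagonal entries of $X$. Each additional $2\times2$ diagonal block
provides a variable in $[-1,1]$; two of these are set to $0$ and to $1$.
Write each equation as an equality between two sums with non negative
coefficients, and divide it by a power of $2$ larger than the sum of
these coefficients. Each side can then be computed by polynomially many
halvings and additions, with all intermediate results in $[-1,1]$. These
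two operations are expressed by $u+u=v+0$ and $u+0=v+w$.
\end{proof}

\subsection{The graph of a system of constraints}

Consider variables $z_p\in\{\pm1\}$ and a list of {\em constraints}. A
constraint involves a subset of the variables, and allows a non empty set
of assignments to them, which we assume to be invariant under
$z\mapsto-z$. A correlation matrix $Y$ indexed by the variables is {\em
compatible} if, for every constraint, there is a probability distribution
on its allowed assignments such that $\E z_pz_q=Y_{pq}$ for all the
variables $p,q$ that it involves.

We define a graph $G$. It has a clique $\{(p,1),(p,-1)\}$ for each
variable $p$. It also has a clique for each constraint, whose vertices
are the allowed assignments $\alpha$. Finally, $\alpha$ is adjacent to
$(p,-\alpha_p)$ for every variable $p$ that it involves. Let $m$ be the
total number of these cliques.

\begin{lemma}\label{Lemma graph}
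We have $\vartheta(G)\geq m$ if and only if there is a compatible
correlation matrix.
\end{lemma}

\begin{proof}
By \cite[Theorem 5]{Lovasz}, $\vartheta(G)$ is the maximum of
$\sum_v\|w_v\|^2$ over all unit vectors $\psi$ and all vectors $w_v$ such
that $\ip{w_v}{\psi}=\|w_v\|^2$ for all $v$, and $\ip{w_u}{w_v}=0$ for
all edges $uv$. For a clique $Q$ we have
\begin{equation*}
\sum_{v\in Q}\|w_v\|^2=1-\Big\|\psi-\sum_{v\in Q}w_v\Big\|^2.
\end{equation*}
So $\vartheta(G)\geq m$ if and only if the $w_v$ can be chosen to add up
to $\psi$ on each of the $m$ cliques.

Given such vectors, let $Y$ be the Gram matrix of the unit vectors
$u_p=w_{(p,1)}-w_{(p,-1)}$. Fix a constraint and one of its variables
$p$. Since $u_p=\alpha_p(\psi-2w_{(p,-\alpha_p)})$, we have
$\ip{u_p}{w_\alpha}=\alpha_p\|w_\alpha\|^2$. So the unit vector
$\sum_\alpha\alpha_pw_\alpha$ has inner product $1$ with $u_p$, and is
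equal to it. Hence $Y_{pq}=\sum_\alpha\alpha_p\alpha_q\|w_\alpha\|^2$,
and $Y$ is compatible.

Conversely, let a compatible $Y$ be the Gram matrix of vectors $u_p$, and
let $\psi$ be a unit vector orthogonal to them. Put
$w_{(p,\pm1)}=(\psi\pm u_p)/2$. For each constraint, we may assume that
the distribution is invariant under $z\mapsto-z$. In its $L^2$ space, the
functions $1,z_p$ then have the same Gram matrix as the vectors
$\psi,u_p$. Extend the map $1\mapsto\psi$, $z_p\mapsto u_p$ to an
isometry of this $L^2$ space, using new dimensions, and let $w_\alpha$ be
the image of the indicator function of $\alpha$. These vectors have the
required properties.
\end{proof}

\begin{lemma}\label{Lemma local}
There is an odd integer $M\geq3$ with the following property. Let
$\sigma\in\{\pm1\}^4$. Let $Y$ be a symmetric $8\times8$ matrix with unit
diagonal, whose other entries are at most $1/M$ in absolute value, and
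such that $\sum_{i=1}^4\sigma_iY_{2i-1,2i}=0$. Then $Y$ is the matrix of
second moments of a distribution on the solutions $z\in\{\pm1\}^8$ of
\begin{equation}\label{four}
\sum_{i=1}^4\sigma_iz_{2i-1}z_{2i}=0.
\end{equation}
\end{lemma}

\begin{proof}
Changing signs, we may assume that all the $\sigma_i$ are $1$. Put
$P_i=z_{2i-1}z_{2i}$. The solution set is invariant under the group
$\Gamma\simeq\{\pm1\}^4$ which negates both variables of any of the four
pairs. It is also invariant under negating one variable in every pair.
So the uniform distribution on it has second moments $I$. It is therefore
enough to show that, on the solution set, the only affine relations
between the functions $z_pz_q$, $p<q$, are the multiples of
\eqref{four}. For then the convex set of second moments contains a
neighborhood of $I$ in the affine space under consideration.

A relation splits according to the characters of $\Gamma$. The trivial
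character involves $1,P_1,\dots,P_4$. The vector $(P_i)$ ranges over the
six vectors with two entries of each sign, and these span the hyperplane
$\sum_iP_i=0$ affinely. Any other character that occurs involves, for
some $i<j$, the products of $z_{2i}z_{2j}$ with $1,P_i,P_j,P_iP_j$. These
are independent, because $(P_i,P_j)$ takes all four values.
\end{proof}

\subsection{The end of the proof of Theorem \ref{Theorem comparing}}

Take an instance of the problem in Lemma \ref{Lemma normal}. We use
variables indexed by $\{1,\dots,n\}\times\{1,\dots,M\}$, and some
auxiliary pairs of variables. The constraint \eqref{four}, applied to
four disjoint pairs $e_1,\dots,e_4$, forces every compatible $Y$ to
satisfy $\sum_i\sigma_iY_{e_i}=0$. From it we obtain the following.
\begin{enumerate}
\item[1.] Auxiliary pairs $o$ with $Y_o=0$. Take four new pairs, and let
$\sigma$ run over the rows of a Hadamard matrix of order $4$.
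\item[2.] A copy of any entry $Y_e$ on a new pair $f$. Impose
$Y_e+Y_o-Y_f-Y_{o'}=0$, with $o,o'$ as in 1. Using such copies to make
the pairs disjoint, we can impose $Y_e=0$, $Y_e=Y_f$ or
$Y_e+Y_f=Y_g+Y_h$ on arbitrary entries.
\item[3.] The equation $Y_e=1/M$. Copy $Y_e$ on $M$ new pairs
$\{p_i,q_i\}$, and add the constraint $\sum_{i=1}^Mz_{p_i}z_{q_i}=1$.
\end{enumerate}
We impose $Y_{(a,i),(a,j)}=0$ for $i\neq j$, and
$Y_{(a,i),(b,j)}=Y_{(a,1),(b,1)}$ for $a\neq b$. We also impose the
equations \eqref{forms} on the numbers $X_{ab}:=M\,Y_{(a,1),(b,1)}$, and
we put $X_{aa}=1$. Then the block of $Y$ indexed by the variables $(a,i)$
is
\begin{equation}\label{blowup}
I+\frac1M(X-I)\otimes\mathbf{1}\mathbf{1}^{T},
\end{equation}
where $\mathbf 1\in\R^M$ is the all ones vector. This matrix acts as $X$
on $\R^n\otimes\mathbf 1$ and as the identity on the orthogonal
complement. So a compatible $Y$ yields a correlation matrix $X$
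satisfying \eqref{forms}.

Conversely, let such an $X$ be given. Define $Y$ by \eqref{blowup}, give
each auxiliary pair its prescribed entry, and let all the other
off-diagonal entries be $0$. Then $Y$ is a correlation matrix whose
off-diagonal entries are at most $1/M$ in absolute value. Lemma
\ref{Lemma local} provides the distributions for the constraints
\eqref{four}. For the constraints in 3, the uniform distribution on the
solutions has second moments $1/M$ on the $M$ pairs and $0$ across them,
as required. So $Y$ is compatible.

There are polynomially many constraints, and each involves a bounded
number of variables. Hence the graph $G$ can be built in polynomial time,
and Lemma \ref{Lemma graph} completes the proof. \qed

\end{document}
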